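\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{Q}{Question}

\DeclareMathOperator\supp{supp}
\DeclareMathOperator\wt{wt}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Self-dual completely regular codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all self-dual completely regular codes over all finite fields. Borges and Zinoviev found those with covering radius at most three and left larger covering radius open. We show that the codes in the open range are the cartesian powers of a code of length two, the cartesian powers of the ternary Hamming code of length four, the extended binary Golay code, and the $[22,11,6]$ code derived from it. In particular, Neumaier's conjecture on completely regular codes of large minimum distance holds for self-dual codes. The proof combines local counting among the words of minimum weight with a Fourier argument which rules out every odd minimum distance greater than three.
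\end{abstract}

\section{Introduction}

In this paper, we classify the linear codes which are both completely regular in a Hamming graph and self-dual with respect to the standard inner product. No restriction is placed on the field, the length or the covering radius. There are two infinite families of cartesian powers, one family of codes of length four, and four further codes. These four are the extended binary Hamming code of length $8$, the extended ternary and binary Golay codes, and a binary code of length $22$ and covering radius $7$.

Completely regular codes were introduced by Delsarte \cite{D}, and few are known with large minimum distance. Neumaier's conjecture \cite{N}, in its corrected form \cite[Section 12.3]{DKT}, says that the only ones with at least two words and minimum distance at least eight are the binary repetition codes, the extended binary Golay code and the even subcode of the binary Golay code. Since the best examples are self-dual or closely related to self-dual codes, it is natural to ask for the complete list in the self-dual case.

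Borges and Zinoviev \cite{BZ} gave this list for covering radius $\rho\le 3$, and also for minimum distance two. Borges, Rif\`a and Zinoviev \cite{BRZ2} then determined the fields over which the codes of length two and four on that list exist. The main tools in \cite{BZ} are a sphere-packing equation and the Pless power moments, together with some computer checks, and the work proceeds one value of $\rho$ at a time. The case $\rho\ge4$ remained open. We settle it here, and our proof covers $\rho\le 3$ as well.

Our argument is organized by the minimum distance $d$ rather than by $\rho$. By a result of Goethals and van Tilborg \cite{GvT}, the words of weight $d$ form a $q$-ary design of strength $\lfloor d/2\rfloor$. Orthogonality restricts the ways in which two such words can overlap. When $d$ is even, this leaves more equations than unknowns. The first step of this count, for $d=4$, appears in \cite{BZ}. In the binary case the count reduces to the usual intersection equations of a self-orthogonal design, which have been studied by Lalaude-Labayle \cite{LL} and Harada \cite{H}, among others.

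When $d$ is odd, we need a further idea. We consider the function which records the vectors of weight $(d+1)/2$ that extend to words of weight $d$. We show that, up to an additive constant, it is an eigenvector of a local Fourier transform. This step is in the spirit of Delsarte's duality \cite{D} and Bachoc's harmonic weight enumerators \cite{Ba}. It yields three arithmetic conditions, and these are enough to finish the proof.

Section \ref{Sec:prelim} collects the background and the basic counting lemma. In Section \ref{Sec:main} we first show that codes with $d\le3$ decompose as products (Proposition \ref{Psmall}). We then treat even $d$ (Propositions \ref{Pbinary}--\ref{Plarge}) and odd $d$ (Propositions \ref{Pfourier} and \ref{Podd}). The results are assembled in Theorem \ref{Tmain}.

\section{Preliminaries and definitions}
\label{Sec:prelim}

General references are \cite[Chapter 11]{BCN} and \cite{BRZ} for completely regular codes, and \cite{RS} for self-dual codes.

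\subsection{Completely regular codes}

Let $\F=\F_q$ and put $g:=q-1$. The Hamming graph $H(n,q)$ has vertex set $\F^n$, and two vectors are adjacent when they differ in one coordinate. All codes in this paper are linear. For a code $C$, let $C_i$ be the set of vectors at distance $i$ from $C$. The largest $i$ with $C_i\ne\emptyset$ is the \emph{covering radius} $\rho$.

The code $C$ is \emph{completely regular} if there are numbers $\gamma_i,\beta_i$ such that each vector in $C_i$ has $\gamma_i$ neighbors in $C_{i-1}$ and $\beta_i$ neighbors in $C_{i+1}$. Its \emph{intersection array} is then $\{\beta_0,\dots,\beta_{\rho-1};\gamma_1,\dots,\gamma_\rho\}$. Equivalently \cite{N}, for each $j$ the number of codewords at distance $j$ from a vector $x$ depends only on $d(x,C)$.

We use the following result on cartesian products. For factors of covering radius one, it goes back to \cite{BZZ}.

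\begin{prop}[{\cite[Proposition 3.4]{KLMT}}]
\label{Pprod}
Suppose that $C$ and $C'$ are non-trivial completely regular codes whose intersection numbers have the form $\gamma_i=\gamma i$ and $\beta_i=\beta(\rho-i)$, with the same $\gamma$ and $\beta$, where $\rho$ is the covering radius of the code in question. Then $C\times C'$ is completely regular, its covering radius is the sum of those of $C$ and $C'$, and its intersection numbers have the same form.
\end{prop}

\subsection{Self-dual codes}

Write $\langle x,y\rangle=\sum_i x_iy_i$ and $N(x)=\langle x,x\rangle$. A vector $x$ is \emph{isotropic} if $N(x)=0$. A code $C$ is \emph{self-dual} if $C=C^\perp$. The following facts about a self-dual code of length $n$ and minimum distance $d$ are standard.
\begin{itemize}
\item The length $n$ is even. If $q\equiv3\pmod 4$, then $4$ divides $n$.
\item If $q\in\{2,3\}$, then every weight is divisible by $q$.
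\item We have $2\le d\le n/2+1$ (the Singleton bound). If $d=n/2+1$, then every $d$-set of coordinates is the support of exactly $g$ codewords.
\end{itemize}
For the first fact, note that a generator matrix $[I\,|\,B]$ satisfies $BB^{\mathsf T}=-I$, so $(-1)^{n/2}$ is a square.

We write $\G_{24}$ and $\G_{12}$ for the extended binary and ternary Golay codes. The code $\G_{22}$ is obtained by taking the words of $\G_{24}$ which end in $00$ or $11$ and deleting the last two coordinates. Up to equivalence, there is exactly one self-dual code with each of the parameter sets
\[
[8,4,4]_2,\quad [22,11,6]_2,\quad [24,12,8]_2,\quad [4,2,3]_3,\quad [12,6,6]_3
\]
(see \cite{RS}). These are the extended Hamming code, $\G_{22}$, $\G_{24}$, the ternary Hamming code and $\G_{12}$, respectively.

\subsection{The words of minimum weight}

From now until Section \ref{Subsec:class}, let $C$ be a self-dual completely regular code of length $n$ and minimum distance $d$, and put
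\[
t:=\lfloor d/2\rfloor,\qquad v:=n-t+1 .
\]
A codeword of weight $d$ is called a \emph{block}. We say that $y$ \emph{covers} $x$ if $y_i=x_i$ for all $i\in\supp(x)$.

\begin{lemma}[cf.~\cite{GvT}]
\label{Ldesign}
For $0\le j\le t$, every vector of weight $j$ is covered by the same positive number $\lambda_j$ of blocks, and
\begin{equation}
\label{Elambda}
(d-j)\lambda_j=(n-j)g\,\lambda_{j+1}\qquad(0\le j<t).
\end{equation}
\end{lemma}

\begin{proof}
A vector $u$ of weight $t$ has distance $t$ from $C$. The nonzero codewords at distance $d-t$ from $u$ are exactly the blocks covering $u$. So $\lambda_t$ is well defined, and it is clearly positive. The rest follows by double counting.
\end{proof}

We abbreviate $\lambda:=\lambda_t$. Let $0\le\ell\le t$, let $w$ be a block, and let $u$ be a vector of weight $t-\ell$ covered by $w$. Put
\[
V:=\supp(w)\setminus\supp(u),\qquad m:=|V|=d-t+\ell .
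\]
For a block $w'$ covering $u$, define
\[
a:=|\{i\in V\mid w'_i=w_i\}|,\qquad b:=|\{i\in V\mid w'_i\notin\{0,w_i\}\}|,\qquad \sigma:=2a+b .
\]

\begin{lemma}
\label{Llocal}
With this notation, the following hold.
\begin{enumerate}
\item We have $\wt(w-w')=2m-\sigma$. So $\sigma=2m$ for $w'=w$, and $\sigma\le d-2t+2\ell$ for $w'\ne w$.
\item We have $N(u)+\sum_{i\in V}w_iw'_i=0$.
\item Summing over all blocks $w'$ which cover $u$, we have
\begin{align*}
\sum\sigma&=mq\,\lambda_{t-\ell+1} &&(\ell\ge1),\\
\sum\sigma(\sigma-1)&=2m\,\lambda_{t-\ell+1}+m(m-1)q^2\,\lambda_{t-\ell+2} &&(\ell\ge2).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate, and (b) says that $\langle w,w'\rangle=0$. For (c), write $\sigma=\sum_{i\in V}\sigma_i$. Here $\sigma_i$ is $2$ for one nonzero value of $w'_i$, is $1$ for the other $q-2$ nonzero values, and is $0$ if $w'_i=0$. Now apply Lemma \ref{Ldesign}.
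\end{proof}

\section{Self-dual codes in the Hamming graph}
\label{Sec:main}

\subsection{Products and small minimum distance}

Part (a) of the next result is in \cite{BZ}, as is part (b) for $\rho\le3$.

\begin{prop}
\label{Psmall}
\begin{enumerate}
\item If $d=2$, then $C$ is a product of self-dual $[2,1,2]_q$ codes.
\item If $d=3$, then either $q=3$ and $C$ is a product of $[4,2,3]_3$ codes, or $q>3$ and $C$ is a $[4,2,3]_q$ code.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{Ldesign}, every coordinate lies in the support of a block. By orthogonality, two supports never meet in exactly one coordinate. If $d=2$, then the supports therefore partition the coordinates into $n/2$ pairs, and (a) follows.

Let $d=3$, so that $q\ge3$. Suppose first that two supports meet in exactly two coordinates. The two blocks span a self-dual $[4,2,3]$ code $D$ on four coordinates. The restriction of any codeword to these coordinates lies in $D^\perp=D$, so $D$ is a factor of $C$. Hence $\lambda=3$. Then every coordinate lies in more than one support, and so belongs to such a factor. Thus $C$ is a product of $[4,2,3]$ codes.

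Assume that $q>3$ and that there are at least two factors. As $1+4g<q^2$, there is a vector supported in the first factor which has distance two from $C$. It has six nearest codewords, one for each pair of coordinates of that factor. A vector with one nonzero entry in each of two factors also has distance two from $C$, but it has only one nearest codeword. This contradicts complete regularity.

It remains to exclude the case where the supports partition the coordinates into triples. Since $n$ is even, there are blocks $w,w'$ with disjoint supports $A,A'$. Take a vector of weight two which is supported in $A$ and is not covered by a block. Subtracting multiples of $w$ shows that its coset contains at least three vectors of weight two. By complete regularity, the same holds for every coset of minimum weight two.

Now let $x$ have weight two, with one nonzero entry in $A$ and one in $A'$. Then $d(x,C)=2$. Every $y\in x+C$ satisfies $\langle y,w\rangle=\langle x,w\rangle\ne0$ and $\langle y,w'\rangle=\langle x,w'\rangle\ne0$. So if $y$ has weight two, it has one nonzero entry in each of $A$ and $A'$, and each entry is determined by its position. Since $d=3$, distinct such vectors have disjoint supports. Taking three of them, say $x,y,z$, we obtain
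\[
0=\langle x-y,x-z\rangle=N(x).
\]
Thus $\alpha^2+\beta^2=0$ for all $\alpha,\beta\in\F^*$, which is false for $q\ge3$.
\end{proof}

\subsection{Even minimum distance}

In this subsection $d=2t\ge4$.

\begin{prop}
\label{Pbinary}
If $q=2$, then $(n,d)$ is $(8,4)$, $(22,6)$ or $(24,8)$.
\end{prop}

\begin{proof}
The supports of two distinct blocks meet in an even number of coordinates, and this number is at most $t$. Fix a block and a $j$-subset of its support, where $j\le t$. By inclusion and exclusion, the number of other blocks meeting the support in exactly this subset is
\[
\nu_j=\sum_{i=0}^{t-j}(-1)^i\binom{2t-j}{i}(\lambda_{j+i}-1).
\]
So $\nu_j=0$ for odd $j$. By \eqref{Elambda},
\[
\lambda_{t-i}=\lambda\,\frac{v(v+1)\cdots(v+i-1)}{(t+1)(t+2)\cdots(t+i)},
\]
and the Singleton bound gives $v>t+1$.

Let $t$ be odd. Then $\nu_t=0$ gives $\lambda=1$, and $\nu_{t-2}=0$ becomes
\[
\bigl(v-(t+1)\bigr)\bigl(v-(t+1)(t+2)\bigr)=0 .
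\]
Hence $v=(t+1)(t+2)$ and $\lambda_{t-3}=(v+1)(v+2)/(t+3)$. Since $v\equiv2\pmod{t+3}$, we see that $t+3$ divides $12$, so $t\in\{3,9\}$. If $t=9$, then $\lambda_5=1036\cdot113/13$ is not an integer. So $t=3$ and $n=22$.

Let $t$ be even. Then $\nu_{t-1}=0$ gives
\begin{equation}
\label{Ebin}
\frac1\lambda=\frac{(t+1)^2-v}{t(t+1)} .
\end{equation}
For $t=2$, this reads $n=10-6/\lambda$. Since $n$ is even and $n\ge6$, we get $n=8$. For $t\ge4$, multiply the equation $\nu_{t-3}=0$ by $(t+1)(t+2)(t+3)/\lambda$ and eliminate $1/\lambda$ by \eqref{Ebin}. The result is
\[
(v-t-1)\Bigl(v^2-(t^2+5t+5)v+\tfrac13(t+1)(t+2)^2(t+3)\Bigr)=0 .
\]
The quadratic factor has discriminant $\frac13(-t^4-2t^3+13t^2+38t+27)$, which is negative for $t\ge6$. So $t=4$ and $v\in\{20,21\}$. As $n=v+3$ is even, $n=24$.
\end{proof}

\begin{prop}
\label{Pternary}
If $q=3$, then $(n,d)=(12,6)$.
\end{prop}

\begin{proof}
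All weights are divisible by $3$, so $3$ divides $t$. Apply Lemma \ref{Llocal} with $\ell=1$. For $w'\ne w$ we have $\sigma\le2$ and $\sigma\equiv2(t+1)\pmod3$, so $\sigma=2$. Hence
\[
2\lambda_{t-1}=3(t+1)\lambda-2t .
\]
Now take $\ell=2$, so that $m=t+2$. The same reasoning gives $\sigma\in\{1,4\}$ for $w'\ne w$. Summing $(\sigma-1)(\sigma-4)$, we find
\[
4\lambda_{t-2}-10m\lambda_{t-1}+9m(m-1)\lambda=2t(2m-1).
\]
Put $y:=2\lambda_{t-1}/\lambda=4v/(t+1)$. The first equation says that $2t=\lambda(3(m-1)-y)$. By \eqref{Elambda}, $4\lambda_{t-2}=\lambda y((m-1)y+4)/m$. So the second equation reduces to
\[
y^2-(3m+4)y+3m(m+1)=0 .
\]
Its discriminant $16+12m-3m^2$ is negative for $m\ge6$. Hence $t=3$ and $v=y\in\{9,10\}$. As $n=v+2$ is even, $n=12$.
\end{proof}

\begin{prop}
\label{Plarge}
The case $q\ge4$ does not occur.
\end{prop}

\begin{proof}
The elements of $\F^*$ do not all have the same square, so there are non-isotropic vectors of every positive weight. If two distinct blocks cover a vector $u$ of weight $t$, then Lemma \ref{Llocal} with $\ell=0$ gives $\sigma=0$ and $N(u)=0$. Hence $\lambda=1$.

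Let $u$ be a non-isotropic vector of weight $t-1$, and let $w$ be a block covering $u$. For each $i\notin\supp(u)$ and each $\alpha\in\F^*$, exactly one block covering $u$ has entry $\alpha$ in position $i$. So a block $w'\ne w$ covering $u$ has $a=0$, and $b\in\{1,2\}$ by Lemma \ref{Llocal}(a) and (b). Moreover, $b=1$ if and only if $w'_i=-N(u)/w_i$ for some $i\in V$. Put
\[
z:=|\{i\in V\mid w_i^2=-N(u)\}| .
\]
Then exactly $t+1-z$ of these blocks have $b=1$, while the values of $b$ sum to $(t+1)(g-1)$. Therefore
\begin{equation}
\label{Ez}
\lambda_{t-1}=1+\tfrac12\bigl((t+1)g-z\bigr).
\end{equation}
In particular, $z$ does not depend on $u$ or $w$.

Let $r(u)$ be the number of square roots of $-N(u)$ in $\F$. Summing $z$ over the blocks covering $u$ gives $z\lambda_{t-1}=v\,r(u)$. Since $\lambda_{t-1}=vg/(t+1)$, we obtain
\begin{equation}
\label{Er}
z=\frac{(t+1)\,r(u)}{g}.
\end{equation}

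\emph{Case 1: $t=2$.} If $q$ is even, then $r(u)=1$, so $q=4$ and $z=1$. Then \eqref{Ez} gives $\lambda_1=5$, whence $n=6$. But a $[6,3,4]$ code has $\lambda_1=\binom53=10$.

Let $q$ be odd. If $r(u)=2$, then $-1$ is a square and $g$ divides $6$, which is impossible for $q\ge5$. If $r(u)=0$, then \eqref{Ez} gives $n=11/2+3/g$. So $q=7$ and $n=6$, which is impossible because $4$ does not divide $n$.

\emph{Case 2: $t\ge3$ and $q$ is odd.} By \eqref{Er}, the nonzero norms of vectors of weight $t-1$ are all squares or all non-squares. If $q\ge7$ and $c\ne0$, then the equation $\alpha^2+\beta^2=c$ has at least $q-1$ solutions \cite[Lemma 6.24]{LN}, and at most four of them have $\alpha\beta=0$. So the norms of vectors of weight $t-1$ take all values in $\F$ with at most one exception, a contradiction.

If $q=5$ and $t\ge4$, then a sum of $t-1$ terms $\pm1$ also takes all values with at most one exception. If $q=5$ and $t=3$, then $z=0$, and \eqref{Ez} gives $\lambda_2=9$. Then $n=11$, which is odd.

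\emph{Case 3: $t\ge3$ and $q$ is even.} Now $N(u)$ is the square of the sum of the entries of $u$, and $z=(t+1)/g\ge1$. So each block has the following property: if $t-1$ of its nonzero entries have sum $c\ne0$, then exactly $z$ of its remaining entries equal $c$.

Suppose that $t$ is odd. Then $z$ is even, and $t\ge5$ because $g$ divides $t+1$. Choose $u$ with two entries equal to some $\alpha\notin\{0,1\}$, and with $t-3$ further nonzero entries of sum $1$. A block covering $u$ has exactly $z\ge2$ remaining entries equal to $1$. Exchange two of these for the two chosen entries $\alpha$. The sum is still $1$, but now only $z-2$ remaining entries equal $1$, a contradiction.

Suppose that $t$ is even. Choose $u$ with all $t-1$ nonzero entries equal to $1$. A block covering $u$ has $z<t+1$ remaining entries equal to $1$, so it has an entry $\alpha\notin\{0,1\}$. This entry and $t-2$ ones have sum $\alpha$, so the block has a second entry $\alpha$. These two entries and $t-3$ ones have sum $1$, but they leave $z+2$ entries equal to $1$. This is again a contradiction.
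\end{proof}

\subsection{Odd minimum distance}

In this subsection $d=2t+1\ge5$, so $q\ge3$. We will show that no such code exists. For a vector $u$ of weight $t$ and $i\notin\supp(u)$, let $h(u,i)$ be the number of blocks which cover $u$ and have $i$ in their support.

\begin{lemma}
\label{Lh}
A vector of weight $t+1$ is covered by at most one block. If $u$ is isotropic, then $h(u,i)\le1$ for all $i$. If $u$ is non-isotropic, then $h(u,i)\le2$ for all $i$, with equality for exactly $\binom\lambda2$ values of $i$, and $\lambda\le t+2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Llocal} with $\ell=0$. Two distinct blocks $w,w'$ covering $u$ have $a=0$ and $b\le1$, which gives the first assertion. If $N(u)=0$, then $b=0$. If $N(u)\ne0$, then $b=1$, and $w_iw'_i=-N(u)$ at the common coordinate $i$. A third block $w''$ covering $u$ with $w''_i\ne0$ would have $w''_i=w'_i$, which is impossible. So the other $\lambda-1$ blocks meet $V$ in distinct coordinates, and $\lambda-1\le t+1$.
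\end{proof}

\begin{lemma}
\label{Lq3}
If $q=3$, then $\lambda=1$.
\end{lemma}

\begin{proof}
Here $t\equiv1\pmod 3$. Apply Lemma \ref{Llocal} with $\ell=2$, so that $m=t+3\in\{7,10,13,\dots\}$. For $w'\ne w$ we have $\sigma\in\{2,5\}$. Summing $(\sigma-2)(\sigma-5)$ gives
\[
10\lambda_{t-2}-16m\lambda_{t-1}+9m(m-1)\lambda=(2m-2)(2m-5).
\]
By \eqref{Elambda}, this is
\begin{equation}
\label{Eq3}
40v^2-(32m^2-40)v+9m^2(m-1)^2=\frac{2m(m-1)^2(2m-5)}{\lambda}.
\end{equation}
Suppose that $\lambda\ge2$. The left side exceeds $9m^2(m-1)^2-\frac{32}5m^4$. Hence $(m-1)^2(7m+5)<\frac{32}{5}m^3$, which forces $m\le15$. The three remaining cases are as follows.
\[
\begin{array}{c|c|c|c}
m&\text{left side of \eqref{Eq3}}&\text{its minimum over }\mathbb{R}&\text{right side}\\ \hline
7&40v^2-1528v+15876&1283.6&4536/\lambda\\
10&40v^2-3160v+72900&10490&24300/\lambda\\
13&40v^2-5368v+219024&38927.6&78624/\lambda
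\end{array}
\]
So $(m,\lambda)$ is $(7,2)$, $(7,3)$, $(10,2)$ or $(13,2)$. The second and third of these fail modulo $8$. The first gives $5v^2-191v+1701=0$, whose discriminant $2461$ is not a square. The last gives $5v^2-671v+22464=0$, so $v=64$ and $n=73$, which is odd.
\end{proof}

The next result is the key step. Let $P$ be the proportion of non-isotropic vectors in $(\F^*)^t$.

\begin{prop}
\label{Pfourier}
There are integers $k,\omega,\eta$ with $1\le k\le t+1$ and $\omega\ge1$ such that
\begin{align}
\omega(n-t)&=k\lambda(t+1),\label{EA}\\
g(t+1-k)+\omega&=t+1+\eta,\label{EB}\\
\eta&=(\lambda-1)P.\label{EC}
\end{align}
\end{prop}

\begin{proof}
For $x$ of weight $t+1$, let $Z(x)\in\{0,1\}$ be the number of blocks covering $x$. Then $d(x,C)=t+1-Z(x)$. For a $(t+1)$-set $S$ of coordinates, let $Z_S$ be the restriction of $Z$ to the vectors with support $S$, viewed as a function on $(\F^*)^S$.

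For $i\in\supp(x)$, let $x^i$ be obtained from $x$ by replacing $x_i$ with $0$. Then $h(x^i,i)$ is the sum of $Z$ over the $g$ vectors obtained by letting $x_i$ range over $\F^*$. By Lemmas \ref{Lh} and \ref{Lq3}, we always have $h(x^i,i)<g$. So no $Z_S$ is identically $1$. Since $Z\ne0$, some $Z_S$ is non-constant.

Let $\psi$ be a non-trivial additive character of $\F$, and put
\[
E(x):=\sum_{w\text{ a block}}\psi(\langle w,x\rangle).
\]
As $C=C^\perp$, the characteristic function of $C$ is $q^{-n/2}\sum_{c\in C}\psi(\langle c,x\rangle)$. The term indexed by $c$ is an eigenfunction of $H(n,q)$ with eigenvalue $ng-q\wt(c)$. So $E$ is a multiple of the projection of this characteristic function onto an eigenspace. That projection is a polynomial in the adjacency matrix. By complete regularity, $E(x)$ therefore depends only on $d(x,C)$. On the vectors of weight $t+1$, we thus have $E=\theta Z+\text{const}$ for some number $\theta$.

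On the other hand, if $\supp(x)=S$, then
\[
E(x)=\sum_{J\subseteq S}\ \sum_{w\text{ a block}}\ \prod_{i\in J}\bigl(\psi(w_ix_i)-1\bigr).
\]
By Lemma \ref{Ldesign}, a proper subset $J$ of $S$ contributes $(-q)^{|J|}\lambda_{|J|}$. The set $J=S$ contributes $(K^{\otimes S}Z_S)(x)$, where $K$ is the matrix indexed by $\F^*$ with entries $K_{\alpha\beta}=\psi(\alpha\beta)-1$. Hence
\begin{equation}
\label{Eeig}
K^{\otimes S}Z_S=\theta Z_S+\theta'\one ,
\end{equation}
where $\theta$ and $\theta'$ do not depend on $S$.

The symmetric matrix $K$ satisfies $K\one=-q\one$, so it preserves the space of functions with sum zero. On that space it multiplies Euclidean norms by $\sqrt q$, by Parseval's identity. Write $Z_S=\sum_{J\subseteq S}Z_{S,J}$, where $Z_{S,J}$ has sum zero in each coordinate of $J$ and is constant in each other coordinate. The operator $K^{\otimes S}$ respects this decomposition, and it multiplies the norm of the $J$-component by $q^{t+1-|J|/2}$. So \eqref{Eeig} gives
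\[
|\theta|=q^{t+1-|J|/2}\qquad\text{whenever } J\ne\emptyset \text{ and } Z_{S,J}\ne0 .
\]
Such pairs $(S,J)$ exist, and all of them have the same size $|J|=k\ge1$. In particular $|\theta|<q^{t+1}$. The constant part of \eqref{Eeig} now shows that all the functions $Z_S$ have the same mean $\kappa$. Averaging $h$ gives $g\kappa=\lambda(t+1)/(n-t)$.

Summation over the coordinate $i$ annihilates $Z_{S,J}$ if $i\in J$, and multiplies it by $g$ otherwise. Consequently
\[
\sum_{i\in S}h(x^i,i)=g(t+1)\kappa+g(t+1-k)\bigl(Z(x)-\kappa\bigr)=\omega+g(t+1-k)Z(x),
\]
where $\omega:=gk\kappa$. Taking $Z(x)=0$ shows that $\omega$ is a positive integer, and \eqref{EA} holds. If $Z(x)=1$, then each term on the left is $1$ or $2$. So the number $\eta$ of terms equal to $2$ does not depend on $x$, and it satisfies \eqref{EB}.

Finally, let $M$ be the number of vectors of weight $t$. Double counting shows that there are $\lambda M$ vectors $x$ with $Z(x)=1$. By Lemma \ref{Lh}, there are $\binom\lambda2PM$ pairs $(u,i)$ with $h(u,i)=2$. Each pair arises from exactly two such vectors $x$. Hence $\eta\lambda M=2\binom\lambda2PM$, which is \eqref{EC}.
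\end{proof}

\begin{lemma}
\label{Lgauss}
If $\lambda\ge2$, then $t=2$ or $(q,t)=(5,3)$.
\end{lemma}

\begin{proof}
Suppose that $\lambda\ge2$ and $t\ge3$. Then $q\ge4$ by Lemma \ref{Lq3}, and $1\le\lambda-1\le t+1$ by Lemma \ref{Lh}. By \eqref{EC}, the number $(\lambda-1)(1-P)$ is an integer. Counting isotropic vectors with characters gives
\[
q(1-P)=g^{-t}\sum_{\alpha\in\F}\Bigl(\sum_{\beta\in\F^*}\psi(\alpha\beta^2)\Bigr)^t .
\]
If $q$ is even, then the right side is $1+(-1)^tg^{1-t}$. So $g^{t-1}$ divides $\lambda-1$, which is impossible since $3^{t-1}>t+1$.

Let $q$ be odd and put $s:=g/2$. By the evaluation of the quadratic Gauss sum \cite{LN}, the inner sums with $\alpha\ne0$ take each of the values $2\xi_1,2\xi_2$ exactly $s$ times. Here $\xi_1,\xi_2$ are the roots of $X^2+X+\pi$, where $\pi:=(1-(-1)^sq)/4$. Put $A_j:=\xi_1^j+\xi_2^j$. Then $q(1-P)=1+A_t/s^{t-1}$, so
\begin{equation}
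\label{Ediv}
s^{t-1}\ \text{ divides }\ (\lambda-1)A_t .
\end{equation}
We have $A_0=2$, $A_1=-1$ and $A_j=-A_{j-1}-\pi A_{j-2}$. In particular, $A_t\equiv(-1)^t\pmod\pi$.

Suppose that $q\equiv1\pmod4$ and $q\ge9$. Then $\pi=-s/2$ has a prime divisor $p$, and $p$ does not divide $A_t$. The largest power of $p$ dividing $s$ is at least $3$. So \eqref{Ediv} gives $3^{t-1}\le t+1$, a contradiction.

Suppose that $q\equiv3\pmod4$, so that $s\ge3$ and $2\le\pi=(s+1)/2\le2s/3$. Then $0<|A_t|\le2\pi^{t/2}$, and \eqref{Ediv} gives $s^{t/2-1}\le 2(t+1)(2/3)^{t/2}$. Hence $(9/2)^{t/2}\le6(t+1)$, so $t\le4$. Since $2\pi\equiv1\pmod s$, we have $2A_3\equiv1$ and $2A_4\equiv-1\pmod s$. Thus $s^{t-1}$ divides $\lambda-1$, a contradiction.

Finally, suppose that $q=5$, so that $s=2$. The numbers $|A_j|$ are the Lucas numbers, and none of these is divisible by $8$. For $t\ge6$, \eqref{Ediv} gives $2^{t-3}\le t+1$, which is false. Since $A_4=7$ and $A_5=-11$ are odd, the cases $t=4$ and $t=5$ fail as well.
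\end{proof}

\begin{prop}
\label{Podd}
No self-dual completely regular code has odd minimum distance $d\ge5$.
\end{prop}

\begin{proof}
By Lemmas \ref{Lq3} and \ref{Lgauss}, there are three cases.

\emph{Case 1: $\lambda=1$.} Then $\eta=0$. Put $c:=t+1-k$, so that \eqref{EB} reads $t+1=gc+\omega$. If $c=0$, then \eqref{EA} gives $n=2t+1$, which is odd. So $c\ge1$. By \eqref{Elambda}, we have $(t+2)\lambda_{t-1}=g(n-t+1)$. Substituting \eqref{EA} and $gk=(g-1)(t+1)+\omega$, we obtain
\begin{equation}
\label{Eone}
\omega(t+2)(\lambda_{t-1}-1)=(g-1)\bigl((t+1)^2+\omega\bigr).
\end{equation}
Apply Lemma \ref{Llocal} with $\ell=1$. The blocks $w'\ne w$ have $\sigma\le3$, and their values of $\sigma$ sum to $(t+2)(g-1)$. So $3(\lambda_{t-1}-1)\ge(t+2)(g-1)$. Together with \eqref{Eone}, this gives $\omega(t^2+4t+1)\le3(t+1)^2$. Hence $\omega\le2$.

Reducing \eqref{Eone} modulo $t+2$ shows that $(g-1)(\omega+1)=e(t+2)$ for some integer $e\ge1$. As $t+2=gc+\omega+1$, we get
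\[
g(\omega+1-ec)=(\omega+1)(e+1).
\]
There are four solutions with $\omega\le2$, and \eqref{EA} determines $n$ in each of them.
\[
\begin{array}{ccc|ccc|l}
\omega&e&c&q&t&n&\text{obstruction}\\ \hline
1&1&1&5&4&24&\lambda_0=4^4\binom{24}4/\binom94\text{ is not an integer}\\
2&1&1&4&4&14&d>n/2+1\\
2&1&2&7&13&97&n\text{ is odd}\\
2&2&1&10&10&65&q\text{ is not a prime power}
\end{array}
\]

\emph{Case 2: $t=2$, $q\ge4$ and $2\le\lambda\le4$.} The value of $1-P$ is $1/g$ if $q$ is even, $2/g$ if $q\equiv1\pmod4$, and $0$ if $q\equiv3\pmod4$. So \eqref{EC} leaves three possibilities.

If $(q,\lambda,\eta)=(4,4,2)$, then \eqref{EB} gives $(k,\omega)=(3,5)$ or $(2,2)$. In the first case \eqref{EA} has no integer solution. In the second $n=14$, and $\lambda_0=3276/10$ is not an integer.

If $(q,\lambda,\eta)=(5,3,1)$, then $(k,\omega)=(3,4)$, and again \eqref{EA} has no integer solution.

If $q\equiv3\pmod 4$ and $\eta=\lambda-1$, then $g\ge6$. So $k=3$, $\omega=\lambda+2$ and $n-2=9\lambda/(\lambda+2)$. Since $n\ge8$, we get $\lambda=4$ and $n=8$. The code then meets the Singleton bound, so it has $56g$ blocks, while \eqref{Elambda} gives $\lambda_0=56g^2/5$. Thus $g=5$, a contradiction.

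\emph{Case 3: $q=5$, $t=3$ and $2\le\lambda\le5$.} Here $P=1$, so $4(4-k)+\omega=\lambda+3$ and $k\in\{3,4\}$. If $k=4$, then $n=3+16\lambda/(\lambda+3)$, which is never an even integer in this range. If $k=3$, then $n=3+12\lambda/(\lambda-1)$, which is even only for $\lambda=5$. In that case $n=18$ and $\lambda_2=64$, and $\lambda_1=64\cdot68/6$ is not an integer.
\end{proof}

\subsection{Classification}
\label{Subsec:class}

We can now state the main result.

\begin{theorem}
\label{Tmain}
A self-dual code $C$ over $\F_q$ is completely regular if and only if it is equivalent to one of the following:
\begin{enumerate}
\item a product of $\rho\ge1$ self-dual $[2,1,2]_q$ codes, with $\gamma_i=2i$ and $\beta_i=2(q-1)(\rho-i)$;
\item a product of $\rho\ge1$ ternary $[4,2,3]$ Hamming codes, with $\gamma_i=i$ and $\beta_i=8(\rho-i)$;
\item a self-dual $[4,2,3]_q$ code with $q>3$, with array $\{4(q-1),3(q-3);1,12\}$;
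\item the extended binary $[8,4,4]$ Hamming code, with array $\{8,7;1,8\}$;
\item $\G_{12}$, with array $\{24,22,20;1,2,12\}$;
\item $\G_{22}$, with array $\{22,21,20,16,6,2,1;1,2,6,16,20,21,22\}$;
\item $\G_{24}$, with array $\{24,23,22,21;1,2,3,24\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be completely regular. If $d\le3$, then Proposition \ref{Psmall} gives (a), (b) or (c). If $d\ge4$, then $d$ is even by Proposition \ref{Podd}. By Propositions \ref{Pbinary}--\ref{Plarge}, the parameters of $C$ are $[8,4,4]_2$, $[12,6,6]_3$, $[22,11,6]_2$ or $[24,12,8]_2$. Each of these determines the code up to equivalence.

Conversely, the factors in (a) and (b) are completely regular with arrays $\{2(q-1);2\}$ and $\{8;1\}$, so Proposition \ref{Pprod} applies. By Delsarte's theorem \cite{D}, a code is completely regular if its dual has $s$ nonzero weights and $d\ge2s-1$. This covers (c), (d), (e) and (g). The code $\G_{22}$ is the even-weight subcode of the twice punctured code $\G_{24}$, and it is known to be completely regular. For this fact and for the arrays, see \cite[Section 11.3]{BCN}, \cite{BRZ} and \cite{BZ}.
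\end{proof}

The codes in (a) exist exactly when $q\not\equiv3\pmod4$, and those in (c) exist for all $q>3$ except $q=5$ \cite{BRZ2}.

\begin{cor}
Let $C$ be a self-dual completely regular code.
\begin{enumerate}
\item If $\rho\ge4$, then $C$ is equivalent to $\G_{22}$, to $\G_{24}$, or to a product of $\rho$ codes of covering radius one. In the last case, its coset graph is $H(\rho,q)$ or $H(\rho,9)$.
\item If $d\ge5$, then $C$ is equivalent to $\G_{12}$, $\G_{22}$ or $\G_{24}$. In particular, $d\le8$, with equality only for $\G_{24}$.
\end{enumerate}
\end{cor}

\begin{remark}
\begin{description}
\item[A.] For even $d\ge4$, complete regularity was used only through Lemma \ref{Ldesign}. So the codes (d)--(g) are the only self-dual codes of even minimum distance $d\ge4$ whose words of weight $d$ form a $q$-ary design of strength $d/2$.
\item[B.] Part (b) of the corollary proves Neumaier's conjecture for self-dual codes only. Both Lemma \ref{Llocal}(b) and the function $E$ in Proposition \ref{Pfourier} rely on the relation between $C$ and $C^\perp$, and we make no claim about the conjecture in general.
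\end{description}
\end{remark}

\begin{Q}
Which codes that are self-dual for the Hermitian inner product are completely regular? The hexacode is an example which does not appear in Theorem \ref{Tmain}.
\end{Q}

\end{document}
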